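# The Large-Order Limit of Gaussian Quasi-Likelihood Estimation for Partially Observed Polynomial Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partially observed affine and polynomial processes can be estimated by applying a Kálmán filter likelihood to finitely many powers of the data. It has been suggested that higher powers bring this estimator closer to maximum likelihood. We show that the opposite happens in the limit. For mixing models with unbounded, light-tailed observations and a scale parameter, the trace of the asymptotic covariance matrix equals, up to subexponential factors, the second moment of a Christoffel–Darboux kernel. It diverges exponentially in the highest power, however the powers are selected. In the Heston model with all powers up to $r$, the trace is $\Lambda^{r+o(r)}$ for an explicit $\Lambda\in[17+12\sqrt2,81)$. For uniformly mixing models, every dense system of bounded features leads to an estimator that asymptotically ignores the time order of the data.

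Key words: polynomial processes, quasi-maximum likelihood estimation, efficiency, Heston model, Christoffel function, Meixner–Pollaczek polynomials

MSC (2020) subject classification: 62M05, 62F12, 42C05

## 1 Introduction

Affine and polynomial processes [6, 8, 10] owe much of their popularity to explicit moment formulas, which are also available for their discrete-time counterparts [1, 15]. Their likelihood is rarely explicit, particularly when some components are latent. Kallsen and Richert [16] therefore select finitely many powers of the observations and treat them as a Gaussian time series with the correct first two moments. A Kálmán filter evaluates the resulting quasi-likelihood. They prove consistency and asymptotic normality of the quasi-maximum likelihood (QML) estimator and compute its asymptotic covariance matrix.

This leaves the question of efficiency. In the Heston model [13], their asymptotic standard deviations exceed numerical values for maximum likelihood by factors between 2 and 6. In one experiment, adding fourth powers roughly halves the standard deviation, and they expect higher powers to bring improvements in practice [16, Remarks 4.1–4.3].

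There are good reasons to hope that the gap closes. The Fisher information of the Gaussian model increases with every added power, polynomial filters improve with their degree [4], and optimally weighted polynomial moments approach the Cramér–Rao bound for regular, light-tailed independent data [11].

We prove that Gaussian QML behaves differently. Write $r$ for the highest power used.

1. For mixing models with light tails and a scale parameter, the trace of the asymptotic covariance matrix grows exponentially in $r$, uniformly over all selections of powers (Theorem 3.1).
2. For exponential tails we find the exact rate (Theorem 3.2). At the Heston parameters of [16], each further power multiplies the root of the trace by about 7 in the long run. If any one of the four parameters is estimated in isolation, its variance, averaged over an arbitrarily short parameter interval, grows at least as fast (Theorem 4.1).
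3. If $r=n^{a+o(1)}$ for sample size $n$, the estimator of a scale parameter converges to $1/(1+2a)$ times the true value (Theorem 3.3).
4. For uniformly mixing data and any dense system of bounded features, the estimator is eventually no better than the best estimating equation that could be applied to the shuffled sample (Theorem 3.4).

The cause is visible in the criterion. Each observation $y$ contributes a term comparable to $-K(y)$, where $K$ is the sum of squares of the orthonormalised features. As features are added, $K$ comes to resemble the reciprocal of the marginal density, whereas the true likelihood contains the logarithm of that density. The criterion is then governed by very unlikely observations.

It is known that Gaussian weights are suboptimal for non-Gaussian data [5], and that additional input can worsen an estimator that is not self-efficient [19]. We know of no earlier determination of the large-order limit. Two of our tools have close precedents. Bizeul and Klartag [3] study two-sided exponential weights through Meixner–Pollaczek polynomials, and del Baño Rollin, Ferreiro-Castilla and Utzet [7] represent the Heston log-price as an infinite convolution. The Gaussian constant 9 in Section 4.2 reflects known $L^4$ asymptotics of Hermite polynomials [18].

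Our results are asymptotic in $r$. They are compatible with gains at low orders and do not identify the best finite order.

Section 2 introduces the estimators and assumptions. The main results are stated in Section 3 and applied in Section 4. Section 5 contains the proofs, and the Appendix collects facts on polynomials.

### Frequently used notation

We write $|\cdot|$ for the Euclidean norm and, for multi-indices, the sum of the entries. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$. For a function $g$ of one observation, $\|g\|_s$ is the $L^s$ norm of $g(Y(0))$. The derivative in the parameter direction $u$ is $\partial_u$.

Positive constants $c,C$ may change from line to line and never depend on the selected powers. The relation $a\asymp b$ means $cb\le a\le Cb$. The relation $a\lesssim b$ means that for every $\varepsilon>0$ there is $C_\varepsilon$ with $a\le C_\varepsilon e^{\varepsilon r}b$ for all selections of powers.

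## 2 The setup

### 2.1 Gaussian quasi-likelihood estimation with powers

Let $\Theta\subset\mathbb R^k$ be open, with true parameter $\vartheta\in\Theta$. The observed process $Y=(Y(t))_{t\in\mathbb Z}$ is $\mathbb R^d$-valued and strictly stationary under each $\mathbb P_\theta$. A *set of powers* is a finite non-empty set $L\subset\mathbb N^d\setminus\{0\}$. Its *order* is $r=\max_{\lambda\in L}|\lambda|$.

**Definition 2.1.** Let $\ell_n(\theta)$ be the Gaussian log-density with the $\mathbb P_\theta$-mean and covariance matrix of $(Y(t)^\lambda)_{\lambda\in L,\,1\le t\le n}$, evaluated at the data. A maximiser of $\ell_n$ is a **QML estimator based on $L$**.

If $Y$ is the observed part of a polynomial state space model, this is the estimator of [16] with stationary initial law.

Invertible affine transformations of the monomials do not affect the estimator. At a given parameter value we therefore replace them by a vector $\psi$ of centred orthonormal polynomials, which is held fixed when we differentiate in $\theta$. Set

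$$K_L(y):=|\psi(y)|^2=\sup\{g(y)^2: g\in\operatorname{span}\psi,\ \|g\|_2=1\}.\tag{2.1}$$

If $L$ contains all powers up to $r$, then $1+K_L$ is the Christoffel–Darboux kernel on the diagonal.

Let $\mu$ be the mean of $\xi(t):=\psi(Y(t))$, and put

$$\Gamma_h:=\operatorname{Cov}(\xi(h),\xi(0)),\qquad f(\omega):=\sum_{h\in\mathbb Z}\Gamma_he^{-ih\omega},\qquad f^{-1}(\partial_uf)f^{-1}=:\sum_{h\in\mathbb Z}G_{u,h}e^{-ih\omega}.$$

Up to a constant, the stationary quasi-score in direction $u$ is

$$\zeta_u:=\underbrace{\partial_u\mu^\top f(0)^{-1}\xi(0)+\tfrac12\xi(0)^\top G_{u,0}\xi(0)}_{=:\ g_u(Y(0))}+\underbrace{\sum_{h\ge1}\xi(h)^\top G_{u,h}\xi(0)}_{=:\ \zeta_u^{\rm lag}}.\tag{2.2}$$

For a function $F$ of the process, with time shifts $F_t$, let $\|F\|_*^2:=\lim_n n^{-1}\operatorname{Var}(F_1+\dots+F_n)$. Define symmetric matrices by

$$u^\top U_Lu:=\|\zeta_u\|_*^2,\qquad u^\top W_Lu:=\partial_u\mu^\top f(0)^{-1}\partial_u\mu+\frac1{4\pi}\int_{-\pi}^{\pi}\operatorname{tr}\big[(f^{-1}\partial_uf)^2\big]d\omega,\tag{2.3}$$

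and set $V_L:=W_L^{-1}U_LW_L^{-1}$. We put $\operatorname{tr}V_L=\infty$ if $W_L$ is singular. By Whittle's formula (see [9]), $W_L$ is the Fisher information per observation of the Gaussian model. In particular, it increases with $L$.

**Proposition 2.2.** In the setting of [16, Theorem 3.4], $V_L$ is the asymptotic covariance matrix of the QML estimator.

### 2.2 Assumptions

The constants in Assumptions A and B are required to be locally uniform in $\theta$.

**Assumption A.** There are $\gamma\in(0,1)$ and $s\in(1,2)$ such that the following hold for $h,n\ge1$.

1. The maximal correlation between $\sigma(Y(t),t\le0)$ and $\sigma(Y(t),t\ge h)$ is at most $C\gamma^h$.
2. $\operatorname{Var}\big(\sum_{t=1}^ng_t(Y(t))\big)\ge c\sum_{t=1}^n\operatorname{Var}g_t(Y(t))$ for all square-integrable $g_t$.
3. $\mathbb E[g(Y(0))g(Y(h))]\le C\|g\|_s\|g\|_2$ for all $g\ge0$.

**Assumption B.** $Y(0)$ has a density $p_\theta$. There is a jointly continuous function $\Phi_\theta(y)$, positive for $y\ne0$ and positively homogeneous of degree $\beta>0$ in $y$, such that for every $\varepsilon\in(0,1)$

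$$C_\varepsilon^{-1}e^{-(1+\varepsilon)\Phi_\theta}\le p_\theta\le C_\varepsilon e^{-(1-\varepsilon)\Phi_\theta}.$$

**Assumption C.** Each point of $\Theta$ has a complex neighbourhood to which all functions $\theta\mapsto\mathbb E_\theta[Y(h)^\lambda Y(0)^{\lambda'}]$ extend holomorphically. There they are bounded by $C^{1+j}(j!)^{1/\beta}$, where $j=|\lambda|+|\lambda'|$, uniformly in $h\ge0$.

We say that the model has a *scale direction* at $\vartheta$ if there is a $C^1$ curve $\theta(\tau)$ with $\theta(0)=\vartheta$ such that the law of $Y$ under $\mathbb P_{\theta(\tau)}$ is the law of $e^\tau Y$ under $\mathbb P_\vartheta$. This means that the model allows a change of the unit of measurement.

## 3 Main results

All quantities are evaluated at $\vartheta$ unless stated otherwise.

### 3.1 Exponential growth of the asymptotic covariance matrix

**Theorem 3.1.** Suppose that Assumptions A–C hold. The following bounds hold as $r\to\infty$, uniformly over sets of powers $L$ of order $r$.

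1. If there is a scale direction at $\vartheta$, then
$$\operatorname{tr}V_L\ge e^{-o(r)}\|K_L\|_2^2\ge16^{\,r/\beta-o(r)}.$$
2. If $W_{L_0}$ is invertible for a fixed $L_0$, then $\operatorname{tr}V_L\le e^{o(r)}\|K_L\|_2^2$ for $L\supset L_0$.

Under both conditions, $\operatorname{tr}V_L$ attains its infimum at a finite set of powers. Its exponential growth rate depends only on the law of a single observation.

### 3.2 The exact rate for exponential tails

Let $d=1$, and use the subscript $r$ for $L=\{1,\dots,r\}$. Suppose that, for each $\theta$,

$$p_\theta(y)\asymp(1+|y|)^{q-1}e^{-\Phi_\theta(y)},\qquad\Phi_\theta(y)=\alpha_+y^++\alpha_-y^-,\tag{3.1}$$

where $q,\alpha_+,\alpha_->0$ depend on $\theta$. Define

$$\Lambda:=\Big(1+2\cos\frac{\pi\min(\alpha_+,\alpha_-)}{2(\alpha_++\alpha_-)}\Big)^4\in[17+12\sqrt2,\ 81).\tag{3.2}$$

**Theorem 3.2.** Suppose that Assumptions A–C and (3.1) hold.

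1. If there is a scale direction at $\vartheta$ and some $W_{L_0}$ is invertible, then
$$\lim_{r\to\infty}(\operatorname{tr}V_r)^{1/r}=\Lambda.$$
2. Let $k=1$, and suppose that $(\alpha_+,\alpha_-,q)$ is not constant on any neighbourhood of $\vartheta$. Then, for every small $\delta>0$,
$$\liminf_{r\to\infty}\Big(\int_{\vartheta-\delta}^{\vartheta+\delta}V_r(\theta)\,d\theta\Big)^{1/r}\ge\Lambda.$$

### 3.3 Orders that grow with the sample size

The preceding theorems let $n\to\infty$ first. The estimator also fails when $r$ and $n$ grow together.

**Theorem 3.3.** Let $Y$ be a scalar stationary process satisfying Assumptions A(1), A(2) and (3.1) under $\mathbb P_1$, and let $\mathbb P_\theta$ be the law of $\theta Y$. Suppose that $\log r_n/\log n\to a\in(0,\infty)$. Let $\widehat\theta(n)$ be a QML estimator based on $\{1,\dots,r_n\}$, computed over a compact subinterval of $(0,\infty)$ that contains $1/(1+2a)$ and $1$ in its interior. Then

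$$\widehat\theta(n)\to\frac1{1+2a}\qquad\text{in }\mathbb P_1\text{-probability}.$$

### 3.4 Arbitrary features

We now drop the tail conditions and allow features other than powers. Let $P$ be the law of $Y(0)$. The next assumption describes uniformly mixing models, such as regular hidden Markov models on compact spaces.

**Assumption D.** Assumptions A(1) and A(2) hold at $\vartheta$, and $P$ has no atoms. For $h\ge1$, the pair $(Y(h),Y(0))$ has a density $1+k_h$ with respect to $P\otimes P$, where $|k_h|\le C\gamma^h$. For bounded $g,g'$,

$$\partial_u\mathbb E_\theta g(Y(0))=\int g\,\dot\ell_u\,dP,\qquad\partial_u\operatorname{Cov}_\theta\big(g(Y(h)),g'(Y(0))\big)=\int(g\otimes g')\,\dot k_{u,h}\,d(P\otimes P).$$

Here $\dot\ell_u\in L^2(P)$ is non-zero for $u\ne0$, and $\|\dot k_{u,h}\|_{L^2(P\otimes P)}\le C|u|\gamma^h$.

By Assumptions A(1) and A(2), $\|g(Y(0))\|_*$ is a Hilbert norm equivalent to $\|g\|_2$ on centred functions. Hence

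$$u^\top Ju:=\sup_g\frac{\big(\int g\,\dot\ell_u\,dP\big)^2}{\|g(Y(0))\|_*^2}$$

defines a positive definite matrix. Its inverse is the optimal covariance matrix for estimating equations of the form $\sum_tg_\theta(Y(t))=0$. Such equations are invariant under permutations of the sample.

**Theorem 3.4.** Suppose that Assumption D holds. Let $1,\psi_1,\psi_2,\dots$ be any orthonormal basis of $L^2(P)$ consisting of bounded functions, and define $W_N,V_N$ by (2.3) with $\psi=(\psi_1,\dots,\psi_N)$. For $a\in\mathbb R^k$ and $u=W_N^{-1}a$, we have $\|\zeta_u^{\rm lag}\|_*\to0$ and

$$\liminf_{N\to\infty}a^\top V_Na\ge a^\top J^{-1}a.$$

Thus the influence function asymptotically depends on one observation only. By orthonormalisation, the theorem covers every sequence of bounded features with dense span, including the powers of a bounded process.

## 4 Examples

### 4.1 The Heston stochastic volatility model

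Let $\theta=(\kappa,m,\sigma,\rho)\in(0,\infty)^3\times(-1,1)$ and $\bar\rho=\sqrt{1-\rho^2}$. For independent Brownian motions $B,B'$ and a fixed $\Delta>0$, consider

$$dv=\kappa(m-v)\,dt+\sigma\sqrt v\,dB,\qquad Y(t)=\int_{(t-1)\Delta}^{t\Delta}\sqrt v\,(\rho\,dB+\bar\rho\,dB').$$

The variance $v$ is stationary and unobserved. Its law is gamma with shape $q=2\kappa m/\sigma^2$ and scale $\sigma^2/(2\kappa)$. We do not require the Feller condition.

Solving the affine Riccati equation and integrating over the initial variance gives, for $u$ near 0,

$$\mathbb Ee^{uY(1)}=\Big(\frac{e^{b\Delta/2}}{D(u)}\Big)^q,\qquad D(u)=\cosh\frac{R\Delta}2+\Big(b-\frac{\sigma^2u^2}{2\kappa}\Big)\frac{\sinh(R\Delta/2)}R,\tag{4.1}$$

where $b=\kappa-\rho\sigma u$ and $R^2=b^2-\sigma^2u^2$. Let $-\alpha_-<0<\alpha_+$ be the real zeros of $D$ nearest to the origin. Their existence is part of the proof below.

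**Theorem 4.1.** The Heston model satisfies Assumptions A–C and (3.1). At every $\vartheta$, the following hold with $\Lambda$ as in (3.2).

1. For joint estimation of the four parameters, $\operatorname{tr}V_L\ge16^{\,r-o(r)}$ uniformly over all sets of powers of order $r$. Moreover, $(\operatorname{tr}V_r)^{1/r}\to\Lambda$.
2. Suppose that one of $\kappa,m,\sigma,\rho$ is estimated and the other three are known. Then the integral of $V_r$ over any interval around the true value is at least $\Lambda^{r-o(r)}$.

For the values $\vartheta=(1,0.16,0.3,-0.5)$ and $\Delta=1$ used in [16], one finds $\alpha_+\approx9.47$, $\alpha_-\approx5.90$ and $\Lambda\approx49$.

**Remark 4.2.** The statistics available at order $r$ include those available at order 2. The loss is therefore caused entirely by the weights that the Gaussian likelihood assigns to them.

### 4.2 Gaussian Ornstein–Uhlenbeck processes

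Let $Y$ be one coordinate of a discretely sampled, centred, stationary Gaussian Ornstein–Uhlenbeck process. Suppose that its stable drift matrix and positive definite noise covariance matrix are analytic in $\theta$. Order 1 now gives exact maximum likelihood.

**Proposition 4.3.** If there is a scale direction at $\vartheta$ and $W_1$ is invertible, then $(\operatorname{tr}V_r)^{1/r}\to9$.

The effect is already visible for independent standard normal data with unknown scale. Up to additive constants, the quasi-scores of orders $1,2,3$ are $y^2$, $y^4$ and $\frac12y^6-y^4+\frac32y^2$. The corresponding variances are $\frac12$, $\frac23$ and $\frac{307}{216}$.

## 5 Proofs

### 5.1 Proof for Section 2

*Proof of Proposition 2.2.* In [16, Section 3.3], the limiting matrices are expressed through the steady-state Kálmán filter. Its innovations have the form $\epsilon(t)=\sum_{j\ge0}F_j(\xi(t-j)-\mu)$, with covariance matrix $\Sigma$. The $F_j$ and their derivatives decay geometrically, and $f^{-1}=F^*\Sigma^{-1}F$ for $F(\omega)=\sum_jF_je^{-ij\omega}$.

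Up to a constant, the score increment is $-\frac12\partial_u(\epsilon(0)^\top\Sigma^{-1}\epsilon(0))$. Expand this expression and shift each term in time. This gives (2.2) and does not alter the long-run variance. The limiting Hessian depends only on the first two moments of $\xi$, so it is the same as in the Gaussian model, namely $-W_L$. ∎

### 5.2 Proofs for Sections 3.1 and 3.2

We drop the subscript $L$. Note that $\|K\|_1=\#L\le(r+1)^d$.

Assumption A(1) gives $\|\Gamma_h\|\le C\gamma^{|h|}$. Together with A(2), it shows that the covariance matrix of $(\xi(1),\dots,\xi(n))$ lies between $c\mathrm I$ and $C\mathrm I$. Therefore

$$c\mathrm I\le f(\omega)\le C\mathrm I,\tag{5.1}$$

and $f^{-1}$ and its first two $\omega$-derivatives are bounded uniformly in $L$. Summing covariances by A(1) also gives

$$\|F\|_*\le C\sqrt{1+h}\,\|F\|_{L^2}\qquad\text{if $F$ depends only on }Y(0),\dots,Y(h).\tag{5.2}$$

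This bound holds before the limit in $n$ is taken, so it can be applied termwise to series.

Assumption B and Lemma A.1 yield the following *norm comparison*. For each $\varepsilon>0$ and all $\theta'$ sufficiently close to $\theta$, the norms of a polynomial of degree at most $2r$ in $L^2(p_\theta)$, $L^2(p_{\theta'})$ and $L^2(e^{-\Phi_\theta})$ differ by factors of at most $C_\varepsilon e^{\varepsilon r}$. This statement and Lemmas 5.1 and 5.3 hold locally uniformly in $\theta$.

**Lemma 5.1.** For $|u|\le1$,

$$|\partial_u\mu|\lesssim1,\qquad\|\partial_u\Gamma_h\|\lesssim(1+|h|)\gamma^{|h|},\qquad\|G_{u,h}\|\lesssim(1+|h|)^{-2},\qquad\|W\|\lesssim1.$$

*Proof.* Let $g=\sum c_\lambda y^\lambda$ have degree at most $r$ and $\|g\|_2\le1$. On the cube $[-r^{1/\beta},r^{1/\beta}]^d$, the density is at least $e^{-Cr}$. Rescaling and applying Lemma A.2 gives $\sum|c_\lambda|r^{|\lambda|/\beta}\le C^r$.

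For two such polynomials and $h\ge0$, consider

$$F(z)=\operatorname{Cov}_{\theta+zu}\big(g(Y(h)),g'(Y(0))\big).$$

By Assumption C and the bound $j!\le(2r)^j$ for $j\le2r$, this function is holomorphic and bounded by $C^r$ on a fixed disc $|z|<z_0$. By A(1) and the norm comparison, for each $\varepsilon>0$ there is $\delta<z_0/2$ with $|F|\le C_\varepsilon e^{\varepsilon r}\gamma^h$ on $[-\delta,\delta]$.

On this interval, the Taylor polynomial of degree $N$ differs from $F$ by at most $C^r2^{-N}$. This is at most $\gamma^h$ for some $1\le N\le C(r+h)$. Bernstein's inequality for the Taylor polynomial gives

$$|F'(0)|\le\frac N\delta\,(1+C_\varepsilon e^{\varepsilon r})\gamma^h.$$

This proves the second bound. The first follows in the same way. Consequently $\partial_uf$ and its first two $\omega$-derivatives are $\lesssim1$. The remaining bounds follow from (5.1) and two integrations by parts. ∎

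**Lemma 5.2.** $\|K\|_2^2\gtrsim16^{r/\beta}$.

*Proof.* Take $g=y^\lambda$ with $\lambda\in L$ and $|\lambda|=r$. In polar coordinates,

$$\int|g|^je^{-\Phi}dy=\Gamma\Big(\frac{jr+d}\beta\Big)\int|g|^j\,d\varsigma$$

for a finite measure $\varsigma$ on $\{\Phi=1\}$. Apply the Cauchy–Schwarz inequality for $\varsigma$, and the norm comparison to $g$ and $g^2$. By Stirling's formula,

$$\frac{\|g\|_4^4}{\|g\|_2^4}\gtrsim\frac{\Gamma((4r+d)/\beta)}{\Gamma((2r+d)/\beta)^2}\gtrsim16^{r/\beta}.$$

Since $K\ge(g-\mathbb Eg)^2/\|g\|_2^2$, we have $\|K\|_2^{1/2}\ge\|g\|_4/\|g\|_2-1$. Also $\|K\|_2\ge1$. ∎

Let $A=(2\pi)^{-1}\int_{-\pi}^\pi f^{-1}d\omega$, and define

$$Q_\theta(y):=(\psi(y)-\mu)^\top A\,(\psi(y)-\mu).$$

This polynomial does not depend on the affine coordinates chosen for the features. It is continuously differentiable in $\theta$ by Lemma 5.1. By (5.1),

$$cK^\theta\le Q_\theta\le CK^\theta,\tag{5.3}$$

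where $K^\theta$ denotes (2.1) under $\mathbb P_\theta$.

**Lemma 5.3.** Let $\eta=1/s-1/2>0$. For $|u|\le1$,

$$\|\zeta_u\|_*\lesssim\|K\|_2,\qquad\|\partial_uQ\|_2\lesssim\|\zeta_u\|_*+\|K\|_2^{1-\eta}.$$

*Proof.* We have $|\xi(h)^\top G_{u,h}\xi(0)|^2\le\|G_{u,h}\|^2K(Y(h))K(Y(0))$. For $h\ge1$, Assumption A(3) and Hölder's inequality give

$$\mathbb E[K(Y(h))K(Y(0))]\le C\|K\|_1^{2\eta}\|K\|_2^{2-2\eta}.$$

Since $\sum_{h\ge1}\sqrt{1+h}\,h^{-2}<\infty$, Lemma 5.1 and (5.2) yield $\|\zeta_u^{\rm lag}\|_*\lesssim\|K\|_2^{1-\eta}$. Also $\|g_u\|_2\lesssim\|K\|_2$, which proves the first bound.

For the second, note that $|\mathbb Eg_u|=\frac12|\operatorname{tr}G_{u,0}|\lesssim1$. Assumption A(2) therefore gives

$$\|g_u\|_2\lesssim\|g_u(Y(0))\|_*+1\lesssim\|\zeta_u\|_*+\|K\|_2^{1-\eta}.$$

Finally, $\partial_uA=-G_{u,0}$, so

$$g_u=-\tfrac12\partial_uQ+\partial_u\mu^\top(f(0)^{-1}-A)\psi.$$

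The last term has $L^2$ norm $\lesssim1$. ∎

*Proof of Theorem 3.1.* For part 2, we have $W_L\ge W_{L_0}$. Hence $\operatorname{tr}V\le C\operatorname{tr}U\lesssim\|K\|_2^2$ by Lemma 5.3.

For part 1, let $u=\theta'(0)$ be the scale direction. A dilation only rescales each monomial, so $Q_{\theta(\tau)}(y)=Q_\vartheta(e^{-\tau}y)$. Thus $\partial_uQ=-\mathcal EQ$, where $\mathcal E=y\cdot\nabla$.

Let $w=e^{-\Phi}$. Differentiate $\int Q(e^\tau y)^2w(y)\,dy$ at $\tau=0$, once directly and once after substituting $e^\tau y$. This gives

$$2\int Q\,(\mathcal EQ)\,w\,dy=\int(\beta\Phi-d)\,Q^2w\,dy.$$

With the compact set $S=\{\beta\Phi\le d+1\}$, it follows that

$$\|Q\|_{L^2(w)}^2\le2\|Q\|_{L^2(w)}\|\mathcal EQ\|_{L^2(w)}+(d+1)\int_SQ^2w\,dy.$$

The density is bounded below on a cube containing $S$. By (2.1), (5.3) and Lemma A.2, the last integral is $\lesssim1$. The norm comparison and Lemma 5.3 now give

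$$\|K\|_2\lesssim\|\mathcal EQ\|_2+1\lesssim\|\zeta_u\|_*+\|K\|_2^{1-\eta}.$$

By Lemma 5.2, the last term is exponentially smaller than the left-hand side. Hence $\|\zeta_u\|_*^2\ge e^{-o(r)}\|K\|_2^2$. If $W$ is invertible, then

$$\|\zeta_u\|_*^2=(Wu)^\top V(Wu)\le\|W\|^2|u|^2\operatorname{tr}V\lesssim\operatorname{tr}V.$$

If $W$ is singular, then $\operatorname{tr}V=\infty$. Lemma 5.2 supplies the second inequality in part 1. ∎

*Proof of Theorem 3.2.* Replacing $Y$ by $-Y$ if necessary, assume that $\alpha_+\le\alpha_-$ at $\vartheta$. Part 1 follows from Theorem 3.1 and Lemma A.3(2). For part 2 we use the notation of Lemma A.3.

*Step 1: different tails give different kernels.* By Lemma A.3(1),

$$K^\theta(xr)\asymp r^{-q}e^{r\Psi_\theta(x)},\qquad\Psi_\theta(x):=2xH(t)-2\log t\quad\text{for }x=x(t),\tag{5.4}$$

for large $r$, locally uniformly in $x$. Since $xtH'(t)=1$, we have $\Psi_\theta(x)-x\Psi_\theta'(x)=-2\log t$. The restriction of $\Psi_\theta$ to any interval therefore determines the function $x(t)$ on an interval. By (A.1), it determines $\alpha\sin\varphi$ and $\cos\varphi$, and hence $\alpha_+$ and $\alpha_-$.

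Suppose that $\theta_1$ and $\vartheta$ have different triples $(\alpha_+,\alpha_-,q)$. Then every interval in the common domain of $\Psi_{\theta_1}$ and $\Psi_\vartheta$ contains a subinterval on which $K^{\theta_1}(xr)/K^\vartheta(xr)$ tends uniformly to $0$ or to $\infty$. If only $q$ differs, this follows from the factor $r^{-q}$ in (5.4).

*Step 2: choice of neighbourhoods.* Let $N_r(\theta)=\sup_{\deg g\le r}\|g\|_4^4/\|g\|_2^4$ under $\mathbb P_\theta$. Then

$$N_r(\theta)\le\mathbb E_\theta(1+K^\theta)^2\le(r+1)^2N_r(\theta).\tag{5.5}$$

Fix $\varepsilon>0$. There are $\delta'\le\delta$ and an interval $J_0$ around $x(t_*)$ such that, for $|\theta-\vartheta|\le\delta'$, $x\in J_0$ and large $r$, the value $\Psi_\theta(x)$ is defined and

$$K^\vartheta(xr)^2p_\theta(xr)\ge\Lambda^re^{-\varepsilon r},\qquad\mathbb E_\theta(K^\theta)^2\le\Lambda^re^{\varepsilon r}.\tag{5.6}$$

The first bound follows from (5.4), Assumption B and $4H(t_*)=\alpha_+$. The second follows from (5.5), the norm comparison and Lemma A.3(2).

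*Step 3: integration in the parameter.* Choose $\theta_1$ within $\delta'$ of $\vartheta$ with a different triple, and let $J_1\subset J_0$ be the subinterval from Step 1. All $\theta$-integrals below run over $[\vartheta-\delta',\vartheta+\delta']$. By (5.3), for large $r$ and $y\in rJ_1$,

$$K^\vartheta(y)\le C|Q_{\theta_1}(y)-Q_\vartheta(y)|\le C\int|\partial_\theta Q_\theta(y)|\,d\theta.$$

Apply the Cauchy–Schwarz inequality, use the first bound in (5.6), and integrate over $y\in rJ_1$. Together with Lemma 5.3, this gives

$$\Lambda^re^{-\varepsilon r}\le C\int\mathbb E_\theta(\partial_\theta Q_\theta)^2\,d\theta\lesssim\int U_r(\theta)\,d\theta+(\Lambda^re^{\varepsilon r})^{1-\eta}.$$

For small $\varepsilon$, the last term is exponentially smaller than the left-hand side. Moreover $U_r\lesssim V_r$ by Lemma 5.1. Letting $\varepsilon\to0$ proves the claim. ∎

### 5.3 Proofs for Sections 3.3 and 3.4

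*Proof of Theorem 3.3.* Put $\theta_*=1/(1+2a)$ and $R_n=nr_n(r_n+1)/2=n^{1/\theta_*+o(1)}$. By scaling,

$$\ell_n(\theta)=\text{const}-R_n\log\theta-\tfrac12Z_n(\theta),\qquad Z_n(\theta)\asymp\sum_{t=1}^nK\big(Y(t)/\theta\big).$$

Here $K$ is computed under $\mathbb P_1$, and we have used the covariance bounds preceding (5.1).

Fix $\theta_1\in(\theta_*,1)$. Choose $\varepsilon$ so small that $b:=(1+\varepsilon)/((1-\varepsilon)\theta_1)<1/\theta_*$. Since $b>1$ and $\mathbb Ee^{(1-\varepsilon)\Phi(Y(0))}<\infty$, Lemma A.3(3) gives

$$Z_n(\theta_1)\le C\log(r_n+2)\Big(\sum_{t=1}^ne^{(1-\varepsilon)\Phi(Y(t))}\Big)^b=o_{\mathbb P}(R_n).$$

As $Z_n\ge0$, for any $\theta_2>\theta_1$ we have $\ell_n(\theta_1)>\sup_{\theta\ge\theta_2}\ell_n(\theta)$ with probability tending to one.

Next fix $\theta_3<\theta_*$, and choose $\varepsilon$ with $(1-\varepsilon)^2/\theta_3>1/\theta_*$. Count the times $t\le n$ at which $Y(t)>0$ and $(1-\varepsilon)\log n\le\Phi(Y(t))\le\log n$. The mean of this count diverges by (3.1), and its variance is at most $C$ times its mean by A(1). So such a time exists with probability tending to one.

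On this event, Lemma A.3(3) gives $Z_n(\theta)\ge cn^{(1-\varepsilon)^2/\theta_3}$ for all admissible $\theta\le\theta_3$ and large $n$. This is of larger order than $R_n$. Hence $\ell_n(\theta_1)>\sup_{\theta\le\theta_3}\ell_n(\theta)$ with probability tending to one. Let $\theta_1,\theta_2,\theta_3$ approach $\theta_*$. ∎

*Proof of Theorem 3.4.* Put $T_u=\partial_u\Gamma_0=\int\psi\psi^\top\dot\ell_u\,dP$ and $|u|_W^2=u^\top W_Nu$. By (5.1) and Parseval's identity, $|u|_W^2\ge c\|T_u\|_{\rm HS}^2$. As $N\to\infty$,

$$\|T_u\|_{\rm HS}^2\ \uparrow\ \int\dot\ell_u^{\,2}\sum_{j\ge1}\psi_j^2\,dP-\|\dot\ell_u\|_2^2.$$

Every set $E$ of positive measure satisfies $\int_E(1+\sum_j\psi_j^2)\,dP=\dim L^2(E,P)=\infty$. So the limit is infinite for $u\ne0$. By monotonicity and compactness of the unit sphere, the smallest eigenvalue of $W_N$ tends to infinity.

Bessel's inequality gives $\|\Gamma_h\|_{\rm HS}\le C\gamma^h$ and $\|\partial_u\Gamma_h\|_{\rm HS}\le C|u|\gamma^h$ for $h\ge1$. Thus $f^{-1}-\mathrm I$ and $\partial_uf-T_u$, together with their first two $\omega$-derivatives, have Hilbert–Schmidt norms at most $C$ and $C|u|$, respectively. The corresponding norms of $f^{-1}(\partial_uf)f^{-1}-T_u$ are then at most $C(\|T_u\|+|u|)$. For large $N$, we obtain

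$$\|G_{u,h}\|_{\rm HS}\le C|u|_Wh^{-2},\qquad h\ge1.$$

The pair densities are bounded, so $\xi(h)^\top G_{u,h}\xi(0)$ has $L^2$ norm at most $C\|G_{u,h}\|_{\rm HS}$. By (5.2), $\|\zeta_u^{\rm lag}\|_*\le C|u|_W$. This tends to zero for $u=W_N^{-1}a$, because $|u|_W^2=a^\top W_N^{-1}a$.

For this $u$ and any fixed $u'$, Parseval's identity in (2.3) yields

$$\int g_u\dot\ell_{u'}\,dP=u^\top W_Nu'-\sum_{h\ge1}\operatorname{tr}(G_{u,h}^\top\partial_{u'}\Gamma_h)=a^\top u'+o(1).$$

Taking $u'=J^{-1}a$ and using the definition of $J$, we get $\liminf\|g_u(Y(0))\|_*^2\ge a^\top J^{-1}a$. The claim follows because $a^\top V_Na=\|\zeta_u\|_*^2$. ∎

### 5.4 Proofs for Section 4

Write $M=\int_0^\Delta\sqrt v\,dB$ and $I=\int_0^\Delta v\,dt$. Both are functions of the path of $v$. Given this path, the returns are independent and $Y(1)\sim\mathcal N(\rho M,\bar\rho^2I)$. For $\tau\in(0,1]$, put

$$Y_\tau:=\rho M+\tau\bar\rho\int_0^\Delta\sqrt v\,dB'.$$

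The next proof uses the additivity of square-root diffusions in their dimension parameter, an idea that goes back to [20].

**Lemma 5.4.** Let $E_1,E_2,\dots$ be independent gamma variables with shape $q$ and scale 1. Then $Y_\tau$ has the law of $\sum_j\nu_j(E_j-q)$, where the $\nu_j$ are the non-zero eigenvalues of a self-adjoint operator $T_\tau$ that is continuous in $\theta$ in Hilbert–Schmidt norm. These eigenvalues are simple, infinite in number and of both signs. The moduli $\nu_\pm(\tau)$ of the two extreme eigenvalues increase strictly with $\tau$. All negative moments of $I$ are finite, locally uniformly in $\theta$.

*Proof.* First let $q=1/2$. We may take $v=X^2$ for a stationary process with $dX=-\frac\kappa2X\,dt+\frac\sigma2d\widetilde B$, and $Y_\tau=\int_0^\Delta X(\rho\,d\widetilde B+\tau\bar\rho\,d\widetilde B')$. This variable belongs to the second Wiener chaos of $(X(0),\widetilde B,\widetilde B')$. Its quadratic form on $\mathbb R\oplus L^2[0,\Delta]\oplus L^2[0,\Delta]$ is given, for $h=(z,h_1,h_2)$, by

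$$\tfrac12\langle h,T_\tau h\rangle=\int_0^\Delta x_h(\rho h_1+\tau\bar\rho h_2)\,dt,\qquad x_h'=-\frac\kappa2x_h+\frac\sigma2h_1,\quad x_h(0)=\frac{\sigma z}{2\sqrt\kappa}.$$

Diagonalisation [14, Theorem 6.1] gives the representation.

For fixed $\kappa,\sigma,\rho,\tau$, the affine transform formula [8] and the gamma law of $v(0)$ show that the continuous logarithm of the characteristic function of $Y_\tau$ is proportional to $q$. The representation therefore holds for every $q>0$.

In the same way, $I$ has the law of $\sum_j\nu_j'E_j$, with an infinite decreasing sequence $\nu_j'>0$ that is continuous in $\theta$. This sum is at least $\nu_N'(E_1+\dots+E_N)$ for every $N$, which proves the claim on negative moments.

The choices $z=1$, $h_1=0$, $h_2=\pm x_h$ show that the form takes both signs. The operator has infinite rank because $h_1\mapsto x_{(0,h_1,0)}$ is injective.

Let $y_h(t)=\int_t^\Delta e^{-\kappa(t'-t)/2}(\rho h_1+\tau\bar\rho h_2)(t')\,dt'$. The equation $T_\tau h=\nu h$ reads

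$$\nu z=\frac\sigma{2\sqrt\kappa}y_h(0),\qquad\nu h_1=\rho x_h+\frac\sigma2y_h,\qquad\nu h_2=\tau\bar\rho x_h.$$

For $\nu\ne0$, the pair $(x_h,y_h)$ thus solves a linear differential equation with initial value proportional to $z$. Hence $\nu$ is simple. Moreover $x_h\ne0$, since the form does not vanish at $h$. The last equation then shows that $\int x_hh_2\,dt$ has the sign of $\nu$. Testing the form for a larger $\tau$ on an extreme eigenvector proves strict monotonicity. ∎

*Proof of Theorem 4.1.* All constants below are locally uniform in $\theta$.

*Step 1: tails.* By Lemma 5.4, $\mathbb Ee^{uY_\tau}$ is finite exactly for $-1/\nu_-(\tau)<u<1/\nu_+(\tau)$, and it diverges at both endpoints. Comparison with (4.1) gives $\alpha_\pm=1/\nu_\pm(1)$.

Write $Y(1)$ in law as $E_1/\alpha_++Y'$, with independent summands. The top eigenvalue is simple, so $Y'$ has exponential moments of orders $\alpha_+\pm\varepsilon$ for some $\varepsilon>0$. Under either exponential tilt, $Y'$ is still an infinite weighted sum of independent gamma variables, up to centring. It therefore has an integrable characteristic function and a bounded density. Thus the density $p'$ of $Y'$ satisfies $e^{\alpha_+x}p'(x)\le Ce^{-\varepsilon|x|}$, and

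$$e^{\alpha_+y}p_\theta(y)=\frac{\alpha_+^q}{\Gamma(q)}\int_{-\infty}^y(y-x)^{q-1}e^{\alpha_+x}p'(x)\,dx\asymp y^{q-1}\qquad(y\to\infty).$$

The left tail is treated in the same way. On compact sets, $p_\theta$ is bounded above and away from zero, because it is a normal mixture and $\mathbb EI^{-1/2}<\infty$. This proves (3.1) and Assumption B with $\beta=1$.

*Step 2: Assumption A.* The semigroup of $v$ is self-adjoint, with the Laguerre polynomials as eigenfunctions and eigenvalues $e^{-j\kappa t}$ [2, Section 2.7.3]. By the Markov property, the maximal correlation in A(1) is at most $e^{-\kappa(h-1)\Delta}$.

Let $n(y)$ be the density of $\mathcal N(\rho M,\bar\rho^2I)$. Completing the square gives

$$n(y)^2e^{uy}\le CZ_u,\qquad Z_u:=I^{-1}\exp\big(u\rho M+u^2\bar\rho^2I/4\big).$$

The moment of order $1+2\varepsilon$ of the exponential factor is at most $\mathbb Ee^{(1+2\varepsilon)uY_\tau}$, where $\tau=1/\sqrt2$. Since $\nu_\pm(\tau)<\nu_\pm(1)$, this is finite for $u=\pm(1+\varepsilon)\alpha_\pm$ if $\varepsilon$ is small. Hölder's inequality, Lemma 5.4 and (3.1) now give

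$$n(y)^2/p_\theta(y)\le Ze^{-c|y|}\qquad\text{with }\ \mathbb EZ^{1+\varepsilon}\le C.\tag{5.7}$$

Let $Sg=\mathbb E[g(Y(1))\mid v]$. By (5.7) and the Cauchy–Schwarz inequality, $|Sg|^2\le CZ\|g\|_2^2$. So $S$ is bounded from $L^2$ to $L^{2+2\varepsilon}$. It is also a contraction on every $L^s$. Conditional independence and Hölder's inequality give A(3), with $s$ conjugate to $2+2\varepsilon$.

Transferred to $L^2(dy)$, the operator $S^*S$ has the kernel

$$\mathbb E[n(y)n(y')]\big/\sqrt{p_\theta(y)p_\theta(y')}\le Ce^{-c(|y|+|y'|)}.$$

This kernel is continuous in $\theta$, because the law of $(M,I)$ is weakly continuous and $I^{-1}$ is uniformly integrable. Hence $S^*S$ is compact and norm-continuous in $\theta$.

Its eigenvalue 1 is simple. Indeed, equality in $\|Sg\|_{L^2}\le\|g\|_2$ makes $g(Y(1))$ a function of $v$, and then $g$ is constant because $n>0$. The second eigenvalue is therefore at most $1-c$. This gives A(2):

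$$\operatorname{Var}\Big(\sum_tg_t(Y(t))\Big)\ge\sum_t\mathbb E\operatorname{Var}\big(g_t(Y(t))\mid v\big)\ge c\sum_t\operatorname{Var}g_t(Y(t)).$$

*Step 3: Assumption C.* The transform $\mathbb E[e^{uY(1)+wv(\Delta)}\mid v(0)=x]$ is exponential-affine in $x$. Its coefficients solve Riccati equations that are polynomial in $\theta$. They are therefore holomorphic in $(u,w,\theta)$ near $(0,0,\vartheta)$, and they vanish at $u=w=0$. For a gap of length $t$, we have

$$\mathbb E[e^{wv(t)}\mid v(0)=x]=(1-c_tw)^{-q}\exp\frac{we^{-\kappa t}x}{1-c_tw},\qquad c_t=\frac{\sigma^2(1-e^{-\kappa t})}{2\kappa}.$$

The case $t=\infty$ gives the stationary law. Composing these formulas shows that $\mathbb E_\theta e^{uY(h)+u'Y(0)}$ is holomorphic and bounded on a polydisc around $(0,0,\vartheta)$, uniformly in $h$. Cauchy's estimates give Assumption C.

*Step 4: invertibility of $W_{\{1,2\}}$.* Let $\chi=(1-e^{-\kappa\Delta})/\kappa$. For $h\ge1$, Itô's formula gives

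$$\mathbb EY(0)^2=m\Delta,\qquad\operatorname{Cov}(Y(h)^2,Y(0))=\rho\sigma m\chi^2e^{-\kappa(h-1)\Delta},$$

$$\operatorname{Cov}(Y(h)^2,Y(0)^2)=\frac{m\chi}\kappa e^{-\kappa(h-1)\Delta}\Big(\frac{\sigma^2\chi}2+2\rho^2\sigma^2(\chi-\Delta e^{-\kappa\Delta})\Big)>0.$$

These moments determine $m$, $\kappa$, $\rho\sigma$ and $\sigma$, in this order and smoothly. If $u^\top W_{\{1,2\}}u=0$, their derivatives in direction $u$ all vanish by (2.3). Hence $u=0$.

*Step 5: conclusion.* The curve $(\kappa,e^{2\tau}m,e^\tau\sigma,\rho)$ is a scale direction. Part 1 follows from Theorems 3.1 and 3.2(1).

Varying any one of $\kappa,m,\sigma$ changes $q$. For fixed $u\ne0$, the quantity $D(u)$ is an entire function of $\rho$, and it tends to infinity as $b\to+\infty$. It cannot vanish on an interval of values of $\rho$, so $\alpha_+$ is nowhere locally constant in $\rho$. Part 2 follows from Theorem 3.2(2). ∎

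*Proof of Proposition 4.3.* Assumption B holds with $\beta=2$, and Assumption C follows from Wick's formula. For Gaussian vectors, maximal and linear canonical correlations coincide [14, Chapter 10]. Together with the Markov property of the stable state process, this gives A(1).

The spectral density of $Y$ is bounded away from zero, so its correlation matrices are at least $c\mathrm I$. By Schur's product theorem, the same holds for all their entrywise powers. Expansion in Hermite polynomials gives A(2). Correlations at non-zero lags are at most $1-c$ in modulus, so Nelson's hypercontractivity [14, Chapter 5] gives A(3).

Hypercontractivity also gives $N_r\le9^r$ in (5.5). By the product formula for Hermite polynomials, the normalised polynomial of degree $r$ has fourth moment

$$\sum_j\binom rj^2\binom{2j}j=\sum_{i+j+l=r}\Big(\frac{r!}{i!\,j!\,l!}\Big)^2\ge\frac{9^r}{(r+1)^2}.$$

Now apply (5.5) and Theorem 3.1. ∎

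## Appendix A Tools

### A.1 Polynomial inequalities

**Lemma A.1.** Let $\Phi$ be continuous, positive off the origin and positively homogeneous of degree $\beta$. For polynomials $g$ of degree at most $n$ and $0<\varepsilon\le1/2$,

$$\int g^2e^{-(1-\varepsilon)\Phi}dy\le Ce^{C\sqrt\varepsilon\,n}\int g^2e^{-(1+\varepsilon)\Phi}dy,$$

where $C$ depends only on $d$ and $\beta$.

*Proof.* The function

$$F(a)=\int g(ay)^2e^{-(1+\varepsilon)\Phi(y)}dy=a^{-d}\int g^2e^{-(1+\varepsilon)a^{-\beta}\Phi}dy$$

is a polynomial of degree at most $2n$. On $[1/2,1]$ it is bounded by $2^dF(1)$. The extremal property of Chebyshev polynomials gives $F(1+\delta)\le2^dF(1)e^{2n\sqrt{8\delta}}$ for $\delta>0$. Take $(1+\delta)^\beta=(1+\varepsilon)/(1-\varepsilon)$. ∎

**Lemma A.2.** Let $g=\sum c_\lambda y^\lambda$ have degree at most $r$, where $r\ge1$, and norm 1 in $L^2([-1,1]^d)$. Then $|g|\le(r+1)^d$ on $[-1,1]^d$, and $\sum|c_\lambda|\le C^r$.

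*Proof.* Expand $g$ in products of Legendre polynomials and apply the Cauchy–Schwarz inequality. The Legendre polynomial of degree $n$ is bounded by 1 on $[-1,1]$ and has squared norm $2/(2n+1)$. The moduli of its coefficients sum to at most $3^n$. ∎

### A.2 Christoffel–Darboux kernels for exponential tails

Let $p$ be a density of the form (3.1), and let $\bar K_r=1+K_r$. Put

$$\alpha=\frac{\alpha_++\alpha_-}{2\pi},\qquad\varphi=\frac{\pi\alpha_+}{\alpha_++\alpha_-},\qquad H(z)=-i\alpha\log\frac{1+ze^{i\varphi}}{1+ze^{-i\varphi}}\quad(|z|<1).$$

On the real axis, $H(t)=2\alpha\arg(1+te^{i\varphi})$ increases from $H(-1)=-\alpha_-/2$ to $H(1)=\alpha_+/2$. The function

$$x(t):=\frac1{tH'(t)}=\frac{t+t^{-1}+2\cos\varphi}{2\alpha\sin\varphi}\tag{A.1}$$

has negative derivative on $(0,1)$.

**Lemma A.3.**

1. Uniformly for $t$ in compact subsets of $(0,1)$ and $y=rx(t)$, we have $\bar K_r(y)\asymp r^{-q}t^{-2r}e^{2yH(t)}$.
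2. If $\alpha_+\le\alpha_-$ and $t_*=1/(1+2\cos(\varphi/2))$, then $4H(t_*)=\alpha_+$ and $\big(\int\bar K_r^2p\,dy\big)^{1/r}\to t_*^{-4}=\Lambda$.
3. Let $\varepsilon\in(0,1)$. Then $\bar K_r(y)\le C_\varepsilon\log(r+2)\,e^{(1+\varepsilon)\Phi(y)}$ for all $y$, and $\bar K_r(y)\ge c_\varepsilon e^{(1-\varepsilon)\Phi(y)}$ for $0\le y\le c_\varepsilon r$.

*Proof.* The Meixner–Pollaczek polynomials [17, Section 9.7], in the variable $\alpha y$, have the generating function

$$\sum_{n\ge0}P_n(y)z^n=(1+2z\cos\varphi+z^2)^{-q/2}e^{yH(z)}.\tag{A.2}$$

They are orthogonal for the weight $e^{(\pi-2\varphi)\alpha y}|\Gamma(q/2+i\alpha y)|^2$, with squared norms proportional to $\Gamma(n+q)/n!$. By Stirling's formula, this weight is comparable to $p$. Since $\bar K_r(y)=\sup_{\deg g\le r}g(y)^2/\|g\|_2^2$, we obtain

$$\bar K_r(y)\asymp\sum_{n\le r}(n+1)^{1-q}P_n(y)^2.\tag{A.3}$$

The Möbius map in the definition of $H$ sends the real line into the unit circle. It sends $|z|=t$ to a circle that meets the unit circle at right angles, at the images of $\pm t$. The rays from the origin through these two points are tangent to that circle. Hence

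$$H(-t)\le\operatorname{Re}H(z)\le H(t)\qquad(|z|=t<1),\tag{A.4}$$

with equality on the right only at $z=t$.

*Part 1.* We use the saddle point method (see [12, Chapter VIII]). For $y=rx(t)$,

$$yH(te^{i\omega})-ir\omega=yH(t)-\tfrac12y\,\omega^2\,(t\partial_t)^2H(t)+O(y|\omega|^3),$$

and $(t\partial_t)^2H(t)>0$ by (A.1). Together with (A.4), this gives $\operatorname{Re}H(te^{i\omega})\le H(t)-c\omega^2$ on $[-\pi,\pi]$. Cauchy's formula on $|z|=t$ therefore yields

$$|P_n(y)|\le Cr^{-1/2}t^{-n}e^{yH(t)}\qquad\text{for all }n.$$

For $n=r$, substitute $\omega=\omega'/\sqrt r$ in the same formula. Dominated convergence produces a positive Gaussian integral, which gives a matching lower bound for large $r$. Insert both bounds in (A.3).

*Part 2.* By the law of sines, $\arg(1+te^{i\varphi})=\varphi/4$ at $t=\sin(\varphi/4)/\sin(3\varphi/4)=t_*$. This means that $4H(t_*)=\alpha_+$. Likewise, $4|H(-t)|=\alpha_-$ at $t=1/(1+2\cos((\pi-\varphi)/2))\ge t_*$.

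For $t<t_*$, Cauchy's estimate and (A.4) give

$$|P_n(y)|\le C_tt^{-n}\exp\big(y^+H(t)+y^-|H(-t)|\big).$$

The fourth power of this bound is integrable against $p$, so $\int\bar K_r^2p\,dy\lesssim t^{-4r}$. For the reverse bound, integrate the estimate in part 1 over $[rx(t_*),rx(t_*)+1]$.

*Part 3.* The density $p$ dominates a multiple of the Meixner–Pollaczek weight with $q=1$ and exponents $(1+\varepsilon)\alpha_\pm$. Apply Parseval's identity to (A.2) for that weight, on the circle $z=te^{i\omega}$ with $t=1-1/(r+2)$. By (A.4),

$$\bar K_r(y)\le C_\varepsilon e^{(1+\varepsilon)\Phi(y)}\int_{-\pi}^\pi\frac{d\omega}{|1+2z\cos\varphi+z^2|}\le C_\varepsilon\log(r+2)\,e^{(1+\varepsilon)\Phi(y)}.$$

For the lower bound, take a compact subinterval of $(0,1)$ on which $2H(t)>(1-\varepsilon/2)\alpha_+$. Every large $y$ equals $nx(t)$ for some integer $n$ and some $t$ in this interval, and $n\le r$ if $y\le c_\varepsilon r$. Now use $\bar K_r\ge\bar K_n$ and part 1. For bounded $y$, use $\bar K_r\ge1$. ∎
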